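# Almost smooth graphs and hypergraphs: a solution of the Kierstead–Nyikos problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite graph is *almost smooth* if deleting fewer than $|V|$ vertices never changes its isomorphism type. It is *non-trivial* if it has no clique or independent set of size $|V|$. We construct in ZFC a non-trivial almost smooth graph on $\omega_1$, answering a question of Kierstead and Nyikos left open by Shelah and Soukup. We then treat all cardinals. For $n$-uniform hypergraphs with $n\ge3$, examples exist exactly at the uncountable cardinals that are not weakly compact. The same holds for graphs, except possibly at strong limits of countable cofinality. At $\aleph_\omega$ the problem is independent of ZFC relative to large cardinals, and large cardinals are necessary.

## 1. Introduction

A set of vertices is *homogeneous* if it is a clique or an independent set. A graph or uniform hypergraph $G$ of infinite size $\kappa$ is *non-trivial* if it has no homogeneous set of size $\kappa$. It is *almost smooth* if $G\cong G-X$ whenever $|X|<\kappa$.

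### Previous results

Kierstead and Nyikos [KN] proved that a uniform hypergraph isomorphic to all its induced subhypergraphs of full size is complete or empty. They asked whether a non-trivial almost smooth graph can exist (their Problem 3; see [SS, §1]).

Hajnal, Nagy and Soukup [HNS] constructed such graphs on $\omega_1$ in various models of ZFC. Shelah and Soukup [SS] studied the stronger property of being *quasi-smooth*: in every partition of the vertices into two parts, one part induces a copy of the whole graph. They showed that a non-trivial quasi-smooth graph on $\omega_1$ exists under $\diamondsuit^+$, and that consistently there is none. They left open whether ZFC proves the existence of a non-trivial almost smooth graph on $\omega_1$. Soukup [So] later proved an independence theorem for another variant of smoothness. I know of no earlier answer to the ZFC question.

### New results

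There is one obvious obstruction. If $\kappa=\omega$ or $\kappa$ is weakly compact, then $\kappa\to(\kappa)^n_2$ for all finite $n$, so there are no non-trivial uniform hypergraphs of size $\kappa$ at all.

**Theorem A (ZFC).** There is a non-trivial almost smooth graph on $\omega_1$. More generally, let $\kappa$ be an uncountable cardinal that is not a strong limit of countable cofinality. There is a non-trivial almost smooth graph of size $\kappa$ if and only if $\kappa$ is not weakly compact.

**Theorem B (ZFC).** Let $3\le n<\omega$ and let $\kappa$ be infinite. There is a non-trivial almost smooth $n$-uniform hypergraph of size $\kappa$ if and only if $\kappa$ is uncountable and not weakly compact.

The cardinals omitted from Theorem A behave differently.

**Theorem C.** Let $\kappa$ be an uncountable strong limit of countable cofinality.

1. If there is no non-trivial almost smooth graph of size $\kappa$, then $0^\#$ exists. If in addition $\kappa=\aleph_\omega$, there is an inner model with a measurable cardinal.
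2. If $\kappa$ is a limit of measurable cardinals, there is no non-trivial almost smooth graph of size $\kappa$.

**Theorem D.** If ZFC + GCH + "there are infinitely many supercompact cardinals" is consistent, then so is ZFC + "there is no non-trivial almost smooth graph of size $\aleph_\omega$".

Theorems A and C give an exact classification in the absence of large cardinals.

**Corollary.** If $0^\#$ does not exist, for example if $V=L$, then an infinite cardinal $\kappa$ carries a non-trivial almost smooth graph if and only if $\kappa\not\to(\kappa)^2_2$.

Section 2 treats all cardinals other than singular strong limits, and contains the whole proof for $\omega_1$. Section 3 gives a different construction for singular strong limits. Section 4 proves Theorem C(1). Section 5 proves Theorems C(2) and D.

### Results used

Besides Ramsey's theorem and basic facts about forcing, large cardinals and $L$, we use the following. For the first four, see [J].

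* **Sierpiński.** $2^\lambda\not\to(\lambda^+)^2_2$ for infinite $\lambda$.
* **Erdős–Rado.** $(2^\lambda)^+\to(\lambda^+)^2_\lambda$ for infinite $\lambda$.
* **Rowbottom.** A normal measure on $\theta$ contains a homogeneous set for each colouring of $[\theta]^2$ with fewer than $\theta$ colours.
* **Silver.** If $L_\gamma$ has an uncountable set of ordinal indiscernibles for some limit ordinal $\gamma$, then $0^\#$ exists.
* **Koepke [Ko].** Call a subset $Y$ of a structure *free* if no $y\in Y$ lies in the substructure generated by $Y\setminus\{y\}$. Suppose every structure in a countable language whose universe includes $\aleph_\omega$ has an infinite free set $Y\subseteq\aleph_\omega$. Then there is an inner model with a measurable cardinal.

## 2. Making a colouring almost smooth

We first make a given colouring invariant under a transitive group, and then take a lexicographic power.

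Let $\kappa$ be infinite and let $c:[\kappa]^2\to\theta$. Let $F$ be the free product of $\kappa$ groups of order two. Its elements are the *reduced words*: finite sequences from $\kappa$ with no two consecutive letters equal. Inversion reverses a word.

For distinct $u,v\in F$ define
$$
c_1(u,v)=\begin{cases}
c(\alpha,\beta)&\text{if the reduced word }u^{-1}v\text{ has even length and middle letters }\alpha,\beta,\\
0&\text{if it has odd length.}
\end{cases}
$$
This colouring is symmetric and invariant under left multiplication. Cancelling the common initial segment of $u$ and $v$ shows:

$$
\text{If $u\ne v$ have equal length and first differ in letters $\alpha,\beta$, then }c_1(u,v)=c(\alpha,\beta).\tag{2.1}
$$

For distinct $x,y\in F^\omega$ put $c^*(x,y)=c_1(x(n),y(n))$, where $n$ is least with $x(n)\neq y(n)$. Let
$$
D=\{x\in F^\omega: x(n)=1\text{ for all but finitely many }n\},
$$
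where $1$ is the identity of $F$. Then $|D|=\kappa$. Call $A\subseteq D$ *dense* if every $s\in F^{<\omega}$ has an extension in $A$.

**Theorem 2.1.**

1. If $A\subseteq D$ is dense, then $(A,c^*)\cong(D,c^*)$. In particular, this holds whenever $|D\setminus A|<\kappa$.
2. Let $\lambda$ be regular and uncountable, and let $Y\in[D]^\lambda$. There are distinct $y_i\in Y$ and distinct $\alpha_i<\kappa$, for $i<\lambda$, such that $c^*(y_i,y_j)=c(\alpha_i,\alpha_j)$ whenever $i\ne j$.

*Proof.* (1) For $x\in D$, let $\ell(x)$ be the least $n$ such that $x(k)=1$ for all $k\ge n$. Well-order $A$ so that elements with smaller $\ell$ come first. For $s\in F^{<\omega}$, let $b_s$ be the first element of $A$ extending $s$. Then:

* (a) If $s\subseteq t\subseteq b_s$ with $t$ finite, then $b_t=b_s$.
* (b) Each $a\in A$ equals $b_{a\restriction\ell(a)}$. Indeed, every other extension of $a\restriction\ell(a)$ in $D$ has larger $\ell$.

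Define $\Phi:F^\omega\to F^\omega$ by
$$
\Phi(x)(n)=b_{x\restriction n}(n)^{-1}\,x(n).
$$
The equation $\Phi(x)=y$ has a unique solution, found recursively, so $\Phi$ is a bijection. If $x,y$ first differ at $n$, then so do their images, and $x(n),y(n)$ are multiplied on the left by the same element. Hence $\Phi$ preserves $c^*$.

Now $\Phi(x)\in D$ if and only if $x(n)=b_{x\restriction n}(n)$ for all large $n$. By (a), this holds if and only if $x=b_{x\restriction n}$ for some $n$. By (b), that is equivalent to $x\in A$. So $\Phi[A]=D$.

Each $s$ has $\kappa$ extensions in $D$, so deleting fewer than $\kappa$ points leaves a dense set.

(2) There are only countably many possibilities for the sequence of word lengths $\langle |x(n)|:n<\omega\rangle$ of an element of $D$. We may therefore assume that this sequence is the same for all $x\in Y$.

Concatenating the words $x(0),x(1),\dots$ without cancellation identifies $Y$ with a subset of $\kappa^m$ for some finite $m$. By (2.1), the colour of two such strings is $c$ applied to their first differing letters. The tree of initial segments of these strings has finite height and size $\lambda$. Since $\lambda$ is regular, some node $s$ has $\lambda$ distinct immediate successors $s^\frown\alpha_i$. Choose $y_i\in Y$ extending $s^\frown\alpha_i$. ∎

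**Corollary 2.2.** If $\kappa$ is uncountable and is neither weakly compact nor a singular strong limit, there is a non-trivial almost smooth graph of size $\kappa$.

*Proof.* We claim there are a regular uncountable $\lambda\le\kappa$ and a colouring $c:[\kappa]^2\to2$ with no homogeneous set of size $\lambda$. If $\kappa$ is regular, take $\lambda=\kappa$ and use the failure of weak compactness. Otherwise choose an infinite $\rho<\kappa$ with $2^\rho\ge\kappa$, and use Sierpiński's theorem with $\lambda=\rho^+$.

By Theorem 2.1, the graph $(D,c^*)$ is almost smooth and has no homogeneous set of size $\lambda$. ∎

**Remarks.**

1. By (2.1), $(D,c^*)$ contains a copy of $(\kappa,c)$. So every non-trivial graph of regular uncountable size is an induced subgraph of a non-trivial almost smooth graph of the same size.
2. Todorčević [T] constructed $c:[\omega_1]^2\to\omega_1$ taking every colour on every uncountable set. By Theorem 2.1 there is an almost smooth colouring with this property.
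3. In any partition $D=A\cup B$, either $A$ is isomorphic to $D$ or $B$ contains a copy of $D$. Indeed, if $A$ is not dense, then $B$ contains all extensions in $D$ of some $s$. This is the *galah property* of Sullivan and Winkel [SW]. By [SS], ZFC cannot strengthen it to quasi-smoothness for a non-trivial graph on $\omega_1$.

## 3. Singular strong limits

Throughout this section $\kappa$ is a singular strong limit and $\mu=\operatorname{cf}\kappa$.

### 3.1. An almost smooth structure

Recursively choose a strictly increasing sequence $\langle\nu_i:i<\mu\rangle$ of infinite cardinals, cofinal in $\kappa$, subject to condition (3.1) below.

Let $S_i=\nu_i^{<\omega}$. We view $S_i$ as a graph-theoretic tree with root $\emptyset$, in which each sequence is adjacent to its one-step extensions, its *children*. Put
$$
A=\Big\{x\in\prod_{i<\mu}S_i: x(i)=\emptyset\text{ for all but finitely many }i\Big\}.
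$$
For $i\le\mu$, let $A_i$ consist of those $x\in A$ with $x(j)=\emptyset$ for all $j\ge i$. For $i<\mu$, the size of $A_i$ depends only on the earlier $\nu_j$ and is less than $\kappa$. So we can require
$$
\nu_i\ge 2^{|A_i|}.\tag{3.1}
$$

Write $x|i$ for the element of $A_i$ that agrees with $x$ below $i$. Identify $A_{i+1}$ with $A_i\times S_i$. For $U\subseteq A_{i+1}$ and $t\in S_i$, write $U_t=\{a:(a,t)\in U\}$. For distinct $x,y\in A$ let
$$
d(x,y)=\max\{i:x(i)\ne y(i)\}.
$$

We define $\pi(x,y)\in A_{d(x,y)}$ by recursion on $d(x,y)$. Suppose this has been done for all distances below $i$. Let $\Gamma_i$ be the group of permutations $g$ of $A_i$ such that, for all distinct $x,y\in A_i$,
$$
d(gx,gy)=d(x,y),\qquad \pi(gx,gy)=\pi(x,y).
$$
We say that such a map *preserves $d$ and $\pi$*.

Using (3.1), label each non-root node $t\in S_i$ with a pair $(\gamma_t,B_t)\in\Gamma_i\times\mathcal P(A_i)$, so that every label occurs on $\nu_i$ children of every node. For distinct $s,t\in S_i$ put
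$$
g_{st}=\begin{cases}
\gamma_u&\text{if the path from $s$ to $t$ first moves to the child $u$ of $s$},\\
\mathrm{id}&\text{if it first moves to the parent of $s$}.
\end{cases}
$$
We suppress the index $i$ in this notation. Finally, when $d(x,y)=i$, set
$$
\pi(x,y)=g_{x(i),y(i)}(x|i).
$$
This value depends only on $x|(i+1)$ and $y|(i+1)$. A path between distinct nodes of equal length starts towards the root. Therefore
$$
d(x,y)=i\ \text{ and }\ |x(i)|=|y(i)|\quad\Longrightarrow\quad\pi(x,y)=x|i.\tag{3.2}
$$

Define increasing sets $W_i\subseteq A_i$ as follows. Start with $W_0=A_0$, take unions at limits, and put
$$
(W_{i+1})_\emptyset=W_i,\qquad (W_{i+1})_t=B_t\quad(t\ne\emptyset).
$$
Let $W=W_\mu$. Then $|W|=\kappa$ and $W\cap A_i=W_i$.

Call $U\subseteq A_{i+1}$ *rich* if, for every $s\in S_i$ and every $(g,B)\in\Gamma_i\times\mathcal P(A_i)$, there are $\nu_i$ neighbours $t$ of $s$ with
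$$
(g_{st},\,g_{ts}[U_t])=(g,B).
$$
The children of each node witness that $W_{i+1}$ is rich. Deleting fewer than $\nu_i$ points preserves richness.

**Lemma 3.1.** Let $U,U'\subseteq A_{i+1}$ be rich. Suppose $s,s'\in S_i$ and $h\in\Gamma_i$ satisfy $h[U_s]=U'_{s'}$. Then there is $f\in\Gamma_{i+1}$ such that $f[U]=U'$ and $f(a,s)=(h(a),s')$ for all $a\in A_i$.

*Proof.* We construct an automorphism $t\mapsto t'$ of the unrooted tree $S_i$, together with maps $h_t\in\Gamma_i$, such that
$$
h_t[U_t]=U'_{t'},\qquad g_{t'u'}h_t=g_{tu}\quad\text{for adjacent }t,u.\tag{3.3}
$$
Start with $s\mapsto s'$ and $h_s=h$, and proceed outwards from $s$.

Suppose $t'$ and $h_t$ are defined. Give each neighbour $u$ of $t$, and each neighbour $w$ of $t'$, the respective tag
$$
(g_{tu},\,g_{ut}[U_u]),\qquad (g_{t'w}h_t,\,g_{wt'}[U'_w]).
$$
By richness, every tag occurs exactly $\nu_i$ times on each side. If $t\ne s$, one neighbour $u$ of $t$ has already been matched. The instances of (3.3) already arranged show that $u$ and $u'$ have equal tags. So we can extend the matching to a tag-preserving bijection between the two neighbourhoods.

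For each newly matched $u$, put $h_u=g_{u't'}^{-1}g_{ut}$. This gives $g_{u't'}h_u=g_{ut}$. Equality of the tags gives $g_{t'u'}h_t=g_{tu}$ and $h_u[U_u]=U'_{u'}$. Thus the recursion continues.

Set $f(a,t)=(h_t(a),t')$. This permutation preserves $d$ and maps $U$ onto $U'$. It preserves $\pi$ on pairs with the same $S_i$-coordinate because $h_t\in\Gamma_i$. Since $g_{tu}$ depends only on the first edge of the path from $t$ to $u$, the second equation in (3.3) holds for all $t\ne u$. Hence $f$ preserves $\pi$ on the remaining pairs too. ∎

**Proposition 3.2.** If $X\subseteq W$ and $|X|<\kappa$, there is a bijection $W\to W\setminus X$ preserving $d$ and $\pi$.

*Proof.* Choose $i$ with $|X|<\nu_i$. Then $W_{j+1}\setminus X$ is rich for all $j\ge i$.

Some child $s'$ of the root of $S_i$ satisfies $(W_{i+1}\setminus X)_{s'}=W_i$. Apply Lemma 3.1 with $s=\emptyset$ and $h=\mathrm{id}$ to get $f_{i+1}\in\Gamma_{i+1}$ mapping $W_{i+1}$ onto $W_{i+1}\setminus X$.

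Given $f_j\in\Gamma_j$ mapping $W_j$ onto $W_j\setminus X$, extend it to $f_{j+1}$ by applying the lemma with $s=s'=\emptyset$ and $h=f_j$. Take unions at limits. The final union, restricted to $W$, is as required. ∎

### 3.2. Graphs on $W$

Let $c$ be any function on $\kappa^{<\omega}$ with at most $2^{\aleph_0}$ values. When evaluating $c$, identify each $S_k$ with $\nu_k$ by a fixed bijection.

The *shape* of $x\in A$ is $\operatorname{sh}(x)=\langle|x(j)|:j<\mu\rangle$. For $i\le\mu$ and $x\in A_i$ put
$$
\chi_i(x)=\Big(\operatorname{sh}(x),\ \big\langle c(x(0),\dots,x(k-1)):k<\omega,\ k\le i\big\rangle\Big).
$$
Define a graph $G_c$ on $W$ by joining $x$ and $y$ if and only if
$$
\chi_i(\pi(x,y))=\chi_i(\pi(y,x)),\qquad\text{where } i=d(x,y).
$$
By Proposition 3.2, $G_c$ is almost smooth.

**Proposition 3.3.**

1. $G_c$ has no independent set of size $\kappa$.
2. If $\mu>\omega$, then $G_c$ has no clique of size $\kappa$.
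3. Suppose $\mu=\omega$ and $G_c$ has a clique of size $\kappa$. Then there is $Z\subseteq\prod_{k<\omega}\nu_k$ of size $\kappa$ such that any $z,z'\in Z$ differ in only finitely many coordinates and satisfy $c(z\restriction k)=c(z'\restriction k)$ for all $k$.

*Proof.* (1) By (3.2), distinct vertices with the same value of $\chi_\mu$ are adjacent. There are at most $\mu\cdot2^{\aleph_0}<\kappa$ such values.

For (2) and (3), let $K$ be a clique of size $\kappa$. The set
$$
I=\{i<\mu:K\cap A_i\ne\emptyset\text{ and }K\cap(A_{i+1}\setminus A_i)\ne\emptyset\}
$$
is unbounded in $\mu$. For $i\in I$, choose $y_i\in K\cap(A_{i+1}\setminus A_i)$ and put $g_i=g_{\emptyset,y_i(i)}\in\Gamma_i$. For every $x\in K\cap A_i$ we have
$$
\pi(x,y_i)=g_i(x),\qquad \pi(y_i,x)=y_i|i.
$$
Since $x$ is adjacent to $y_i$, it follows that
$$
\chi_i\text{ is constant on }g_i[K\cap A_i].\tag{3.4}
$$

(2) Choose $i\in I$ with $I\cap i$ infinite. Every member of $I\cap i$ occurs as a distance in $K\cap A_i$, and hence in $g_i[K\cap A_i]$. But by (3.4), all elements of the latter set have the same finite support. So only finitely many distances occur, a contradiction.

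(3) Let $i<j$ be in $I$ and let $x\in K\cap A_i$. The points $g_j(x)$ and $g_j(y_i)$ are at distance $i$, and have the same shape by (3.4). Thus (3.2) gives
$$
g_j(x)|i=\pi(g_j(x),g_j(y_i))=\pi(x,y_i)=g_i(x).
$$
So for each $x\in K$ there is $z_x\in\prod_kS_k$ that agrees with $g_i(x)$ below $i$ for all sufficiently large $i\in I$.

If $x\ne y$, then $z_x$ and $z_y$ differ at $d(x,y)$ and agree above it. By (3.4), $c(z_x\restriction k)=c(z_y\restriction k)$ for all $k$. Take $Z=\{z_x:x\in K\}$. ∎

**Proof of Theorem A.** Necessity was noted in the introduction. For sufficiency, use Corollary 2.2, or Proposition 3.3(1) and (2) with constant $c$. ∎

**Proof of Theorem B.** Again only sufficiency remains.

Suppose first that Theorem A supplies a graph $G$ of size $\kappa$. Take as hyperedges the $n$-sets that are homogeneous in $G$. This hypergraph is almost smooth. By Ramsey's theorem it has no infinite independent set. In an infinite clique of the hypergraph every triple is homogeneous in $G$, so the whole clique is homogeneous in $G$. It therefore has size less than $\kappa$.

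Now suppose $\kappa$ is a strong limit of countable cofinality. Take as hyperedges the $n$-subsets of $W$ on whose pairs $d$ is constant. This hypergraph is almost smooth by Proposition 3.2.

On an infinite clique, $d$ has a constant value $i$. Then $x\mapsto x(i)$ is injective on the clique, so its size is at most $\nu_i$.

By induction on $k$, every infinite subset of $A_k$ contains an infinite set on which $d$ is constant: either coordinate $k-1$ takes infinitely many values, or it is constant on an infinite subset. So an independent set meets each $A_k$ in a finite set, and is countable. ∎

## 4. Non-existence requires large cardinals

We prove Theorem C(1). Suppose $\kappa>\omega$ is a strong limit of countable cofinality that carries no non-trivial almost smooth graph. Then for every $c$ there is a set $Z$ as in Proposition 3.3(3).

Given such a $Z$, fix $r\in Z$ and put
$$
Z_n=\{z\in Z:z(k)=r(k)\text{ for all }k\ge n\}.
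$$
We will use the following observation twice.

$$
\text{For all $m<\omega$ and $\lambda<\kappa$ there are $m<j<n$ with }|\{z(j):z\in Z_n\}|>\lambda.\tag{4.1}
$$

Indeed, $Z$ is the increasing union of the $Z_n$, so some $Z_n$ has size greater than $\lambda+\nu_m$. One of its first $n$ coordinates, say $j$, then takes more than $\lambda+\nu_m$ values. Necessarily $j>m$.

### Free sets

Take any structure in a countable language whose universe includes $\kappa$. Expand it by unary predicates for the sets $\nu_m$, $m<\omega$. Let $c(s)$ be the first-order type of $s$ in the expansion, and obtain $Z$ and $r$.

Given $m$, apply (4.1) with $\lambda=\nu_m$. We claim that $r(j)$ is not in the substructure generated by
$$
\nu_m\cup\{r(k):k\ge n\}.
$$
Otherwise $r(j)=t(\bar\alpha,r(n),\dots,r(N))$ for some term $t$ and some tuple $\bar\alpha$ from $\nu_m$. The existence of such a tuple is part of the type of $r\restriction(N+1)$. So each $z\in Z_n$ satisfies $z(j)=t(\bar\alpha_z,r(n),\dots,r(N))$ for some $\bar\alpha_z$ from $\nu_m$. This allows at most $\nu_m$ values of $z(j)$, a contradiction.

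Repeat with $n$ in place of $m$. We obtain $m_0<j_0<m_1<j_1<\cdots$ such that $r(j_l)$ is not generated by $\nu_{m_l}\cup\{r(k):k\ge m_{l+1}\}$. This set contains $r(j_{l'})$ for every $l'\ne l$. Hence $\{r(j_l):l<\omega\}$ is infinite and free.

When $\kappa=\aleph_\omega$, Koepke's theorem now gives an inner model with a measurable cardinal.

### Indiscernibles

We use a decreasing chain of Skolem hulls, an idea from work on the free subset problem [DP, Ko].

Let $c(s)$ be the type of $s$ in $(L_\kappa,\in)$, and obtain $Z$ and $r$. All hulls below use the definable Skolem functions of $L_\kappa$. The countable models
$$
N_m=\operatorname{Hull}\{r(k):k\ge m\}
$$
decrease with $m$. Fix $m$ such that $N_n\cap\kappa$ has the same order type for all $n\ge m$, and put $M=N_m$. Choose $n$ by (4.1) with $\lambda=2^{\aleph_0}$.

For $z\in Z_n$, equality of types gives an elementary embedding $\sigma_z:M\to L_\kappa$ sending $r(k)$ to $z(k)$ for all $k\ge m$. It fixes $N_n$ pointwise. By the choice of $n$, there is a least ordinal $\xi\in M$ with
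$$
|\{\sigma_z(\xi):z\in Z_n\}|>2^{\aleph_0}.
$$
Since $M$ is countable, there are at most $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$ restrictions $\sigma_z\restriction(M\cap\xi)$. Choose an uncountable $Z'\subseteq Z_n$ on which this restriction is constant and the ordinals $\sigma_z(\xi)$ are distinct.

Let $N=\operatorname{Hull}(N_n\cup(M\cap\xi))$. The maps $\sigma_z$, for $z\in Z'$, all agree on $N$. Since $N_n\subseteq N\subseteq M$, the ordinals of $N$ and of $M$ have the same order type. By condensation there is an isomorphism $e:M\to N$. It fixes $M\cap\xi=N\cap\xi$ pointwise.

Put $\xi_k=e^k(\xi)$. For every formula $\varphi$, the model $M$ satisfies
$$
\forall\bar\alpha<\xi\ \big[\varphi(\bar\alpha,\xi_0,\dots,\xi_k)\leftrightarrow\varphi(\bar\alpha,\xi_1,\dots,\xi_{k+1})\big].
$$
For $k\ge1$ we have $\xi_k\in N$, so $\delta_k=\sigma_z(\xi_k)$ does not depend on $z\in Z'$. Let $H=\{\sigma_z(\xi):z\in Z'\}$. Applying $\sigma_z$, we find that for each $h\in H$,
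$$
L_\kappa\models\forall\bar\alpha<h\ \big[\varphi(\bar\alpha,h,\delta_1,\dots,\delta_k)\leftrightarrow\varphi(\bar\alpha,\delta_1,\dots,\delta_{k+1})\big].
$$
Given $h_1<\dots<h_l$ in $H$, apply this successively to $h_l,h_{l-1},\dots,h_1$. It shows that $(h_1,\dots,h_l)$ has the same type as $(\delta_1,\dots,\delta_l)$.

Thus $H$ is an uncountable set of indiscernibles for $L_\kappa$, and $0^\#$ exists. This proves Theorem C(1). ∎

## 5. Large cardinals give non-existence

For infinite cardinals $\lambda\le\theta$, consider the following game $\mathcal G(\theta,\lambda)$ of length $\omega$. In round $k$, player I plays a colouring $f_k:[\theta]^2\to\lambda$, and player II plays a colour $t_k<\lambda$. Player II wins if there is one set $H\in[\theta]^\lambda$ such that each $f_k$ has constant value $t_k$ on $[H]^2$.

Let $Q(\kappa)$ be the following statement:

> $\kappa$ is an uncountable strong limit of countable cofinality, and for unboundedly many $\lambda<\kappa$ there is $\theta<\kappa$ such that II has a winning strategy in $\mathcal G(\theta,\lambda)$.

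The next lemma is a canonization statement of the kind studied by Shelah [Sh] and Mildenberger [M]. Obtaining such statements at $\aleph_\omega$ by collapsing large cardinals goes back to [Sh]. We prove the version we need.

**Lemma 5.1.** Assume $Q(\kappa)$, and let $C:([\kappa]^2)^{<\omega}\to\omega$. There are infinite sets $H_n\subseteq\kappa$ such that:

* every element of $H_n$ is below every element of $H_{n+1}$;
* the cardinals $|H_n|$ strictly increase to $\kappa$;
* for every $q\ge 1$, $C$ is constant on $\prod_{n<q}[H_n]^2$.

*Proof.* Recursively choose cardinals $\lambda_n$ strictly increasing to $\kappa$, and consecutive intervals $J_n\subseteq\kappa$ of order types $\theta_n<\kappa$, such that II wins $\mathcal G(\theta_n,\lambda_n)$ and
$$
\lambda_n\ge2^{|J_0\cup\dots\cup J_{n-1}|+\aleph_0}.
$$
We play one game on each $J_n$, with II following a winning strategy.

Treat $q=1,2,\dots$ in turn. Let $C_q^q$ be the restriction of $C$ to $\prod_{k<q}[J_k]^2$. For $n=q-1,\dots,0$, regard the function
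$$
C_q^{n+1}:\prod_{k\le n}[J_k]^2\to\omega
$$
as a colouring of $[J_n]^2$ whose colours are functions $\prod_{k<n}[J_k]^2\to\omega$. There are at most $\lambda_n$ colours. Play this colouring as the next move in the game on $J_n$. A winning strategy must answer with a colour that actually occurs. Call that function $C_q^n$.

At the end, let $H_n\subseteq J_n$ witness II's win in the $n$th game. If $a_k\in[H_k]^2$ for $k<q$, then
$$
C(a_0,\dots,a_{q-1})=C_q^{q-1}(a_0,\dots,a_{q-2})=\dots=C_q^0(\emptyset).\qquad∎
$$

**Theorem 5.2.** If $Q(\kappa)$ holds, every almost smooth graph of size $\kappa$ has a homogeneous set of size $\kappa$.

*Proof.* Let $G=(V,E)$ be such a graph, and fix $v\in V$.

*Step 1: self-embeddings.* We recursively define induced embeddings $e_\eta:G\to G$, for $\eta<\kappa$, with $|V\setminus\operatorname{ran}e_\eta|\le|\eta|+\aleph_0$. For a finite sequence $s=(s_0,\dots,s_{n-1})$, write $e_s=e_{s_{n-1}}\circ\dots\circ e_{s_0}$. For the empty sequence this is the identity.

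At stage $\eta$, the set
$$
X_\eta=\bigcup_{s\in\eta^{<\omega}}\big((V\setminus\operatorname{ran}e_s)\cup\{e_s(v)\}\big)
$$
has size at most $|\eta|+\aleph_0$. Let $e_\eta$ be an isomorphism of $G$ onto $G-X_\eta$. Then
$$
\operatorname{ran}e_\eta\subseteq\operatorname{ran}e_s\setminus\{e_s(v)\}\qquad\text{for all }s\in\eta^{<\omega}.\tag{5.1}
$$

*Step 2: canonization.* Given pairs $\alpha_k<\beta_k$ for $k<q$, let $C$ code the set of $p<q$ for which the vertices
$$
e_{(\alpha_0,\dots,\alpha_{q-1})}(v)\quad\text{and}\quad e_{(\alpha_0,\dots,\alpha_{p-1},\beta_p,\dots,\beta_{q-1})}(v)
$$
are adjacent. Take sets $H_k$ from Lemma 5.1. When $\alpha_k,\beta_k\in H_k$ for all $k<q$, the truth value $\varepsilon(p,q)$ of this adjacency depends only on $p$ and $q$.

By Ramsey's theorem, choose $1\le p_0<p_1<\cdots$ such that $\varepsilon(p_m,p_n)$ has the same value for all $m<n$.

*Step 3: a chain of sequences.* Let $h_k$ be the increasing enumeration of $H_k$. Put $\rho_0=1$, and $\rho_k=|H_{k-1}|$ for $k\ge1$. Then $h_k(\rho_k)$ exists and is not the largest element of $H_k$. Let $b(k)=h_k(0)$.

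For $m<\omega$ and $0<\alpha<\rho_{p_m}$, define
$$
a^{m,\alpha}(k)=\begin{cases}
h_k(\rho_k)&k<p_m,\\
h_k(\alpha)&p_m\le k<p_{m+1},\\
b(k)&k\ge p_{m+1}.
\end{cases}
$$
There are $\kappa$ such sequences. If $(m,\alpha)$ precedes $(m',\alpha')$ lexicographically, then $a^{m,\alpha}$ is strictly below $a^{m',\alpha'}$ at each coordinate in $[p_m,p_{m'+1})$, and agrees with it elsewhere.

*Step 4: the homogeneous set.* Let $a=a^{m,\alpha}$ and $N=p_{m+1}$. The ordinal $a(N-1)$ exceeds every entry of $b\restriction N$. By (5.1), we may define
$$
x_a=e_{b\restriction N}^{-1}\big(e_{a\restriction N}(v)\big).
$$
Since $a$ and $b$ agree from $N$ onwards,
$$
e_{b\restriction q}(x_a)=e_{a\restriction q}(v)\qquad\text{for all }q\ge N.
$$

Now let $a'=a^{m',\alpha'}$ be a later sequence, and put $q=p_{m'+1}$. The embedding $e_{b\restriction q}$ sends $x_a$ and $x_{a'}$ to $e_{a\restriction q}(v)$ and $e_{a'\restriction q}(v)$. These vertices are distinct, by (5.1) with $\eta=a'(q-1)$ and $s=a\restriction q$. By Steps 2 and 3, their adjacency has truth value $\varepsilon(p_m,p_{m'+1})$, which is constant.

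So the vertices $x_a$ form a homogeneous set of size $\kappa$. ∎

**Proof of Theorem C(2).** If $\theta>\lambda$ is measurable, then II wins $\mathcal G(\theta,\lambda)$. She fixes a normal measure and always plays the colour of a homogeneous set of measure one. The intersection of these countably many sets has measure one. Hence $Q(\kappa)$ holds, and Theorem 5.2 applies. ∎

To bring this down to $\aleph_\omega$ we use Lévy collapses.

**Lemma 5.3.** Let $\delta$ be supercompact, let $\lambda<\delta$ be regular and uncountable, and let $g$ be $\operatorname{Col}(\lambda,{<}\delta)$-generic. In $V[g]$, put $\theta=(2^{2^\lambda})^+$. Then in $V[g]$, player II has a winning strategy in $\mathcal G(\theta,\rho)$ for every infinite cardinal $\rho<\lambda$.

*Proof.* In $V[g]$, let $\mathcal F$ be the set of all colourings $[\theta]^2\to\rho$. The product of at most $\lambda$ such colourings has at most $2^\lambda$ colours. So the Erdős–Rado theorem gives:

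$$
\text{Any at most $\lambda$ members of $\mathcal F$ have a common homogeneous set of size $\rho$.}\tag{5.2}
$$

Choose a cardinal $\tau\ge\max(\delta,|\mathcal F|)$. In $V$, take an elementary embedding $j:V\to M$ with critical point $\delta$, such that $j(\delta)>\tau$ and $M$ is closed under $\tau$-sequences. The forcing
$$
R=\operatorname{Col}(\lambda,[\delta,j(\delta)))
$$
is countably closed in $V[g]$. If $g'$ is $R$-generic over $V[g]$, then $j$ extends to an elementary embedding $V[g]\to M[g][g']$.

Since $j[\tau]\in M$, applying $j$ to an enumeration of $\mathcal F$ shows that $j[\mathcal F]\in M[g][g']$. It has size at most $\lambda$ there, because $\tau<j(\delta)$. By (5.2) and elementarity, $M[g][g']$ contains a set of size $\rho$ homogeneous for all $j(f)$, $f\in\mathcal F$. Fix in $V[g]$ an $R$-name $\dot H$ for such a set.

Player II builds a decreasing sequence of conditions in $R$. On receiving $f_k$, she strengthens her condition to decide the colour $t_k<\rho$ of $j(f_k)$ on $[\dot H]^2$, and plays $t_k$.

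Consider a completed play in $V[g]$, and take $g'$ containing a lower bound of her conditions. The image of the play under $j$ is $\langle j(f_k),t_k:k<\omega\rangle$. The interpretation of $\dot H$ witnesses that II wins this play in $M[g][g']$. By elementarity, she wins the original play in $V[g]$. ∎

**Proof of Theorem D.** Assume GCH, and let $\delta_0<\delta_1<\cdots$ be supercompact. Put $\lambda_0=\omega_1$ and $\lambda_{n+1}=\delta_n^{+++}$. Force with the full-support iteration of the collapses $\operatorname{Col}(\lambda_n,{<}\delta_n)$.

The forcing before stage $n$ has size less than $\delta_n$, so it preserves the supercompactness of $\delta_n$. After stage $n$ we have
$$
2^{\lambda_n}=\lambda_n^+=\delta_n,\qquad 2^{\delta_n}=\delta_n^+.
$$
By Lemma 5.3, II then wins $\mathcal G(\delta_n^{++},\rho)$ for all infinite $\rho<\lambda_n$.

The remainder of the iteration is closed under decreasing sequences of length less than $\lambda_{n+1}$. It therefore adds no $\delta_n^{++}$-sequences of ordinals. In particular it adds no moves or plays of these games, so the strategies remain winning.

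In the final model, $\sup_n\delta_n=\aleph_\omega$, this cardinal is a strong limit, and $Q(\aleph_\omega)$ holds. Apply Theorem 5.2. ∎

We have not determined the exact consistency strength of non-existence at $\aleph_\omega$. Theorems A, C and D place it between one measurable cardinal and infinitely many supercompact cardinals.
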